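\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\sL}{\mathsf L}
\newcommand{\sD}{\mathsf D}
\newcommand{\sH}{\mathsf H}
\newcommand{\rL}{\mathrm L}
\newcommand{\fin}{f^{\mathrm{in}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tnorm}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\step}[1]{\par\medskip\noindent$\bullet$ \textit{\textbf{#1}}\ }
\newcommand{\case}[1]{\par\smallskip\noindent$\bullet$ \emph{#1}\ }
\DeclareMathOperator{\pv}{pv}
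\DeclareMathOperator{\re}{Re}

\title{Fractional hypocoercivity with a single moment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the decay estimates of Bouin, Dolbeault and Lafleche for
linear kinetic equations on the whole space with fat tailed local equilibria. In each
Fourier mode, one explicit velocity moment of the solution obeys a damped scalar
equation, and adding its square to the energy gives a Lyapunov functional. One
argument covers all dimensions and all exponents, and it improves the known rate in
dimension one. In the critical case, we show that a side condition of the original
statement has to be reversed, and we prove the logarithmic correction under the
corrected condition.
\end{abstract}

\noindent\emph{Mathematics Subject Classification (2020):} 82C40; 35B40; 35Q84; 35R11.

\section{Introduction and main results}\label{Sec:intro}

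Let $f(t,x,v)$, with $t\ge0$ and $(x,v)\in\R^d\times\R^d$, solve
\begin{equation}\label{eq:main}
\partial_tf+v\cdot\nabla_xf=\sL f\,,\qquad f(0,\cdot,\cdot)=\fin\,,
\end{equation}
where $\sL$ is a linear \emph{collision operator} in the velocity variable. Its
\emph{local equilibrium} is the probability density
\[
F(v)=c_\gamma\,\jp v^{-d-\gamma}\,,\qquad\jp v:=\sqrt{1+|v|^2}\,,\qquad\gamma>0\,.
\]
We set $\mathrm d\mu=F^{-1}\dd v$, $\rL^1=\rL^1(\mathrm dx\dd v)$,
$\rL^2_k=\rL^2(\jp v^k\dd x\dd\mu)$ and
$\tnorm f_k^2=\|f\|_{\rL^1}^2+\|f\|_{\rL^2_k}^2$. A prime denotes evaluation at $v'$.
The operators are those of~\cite{BDL}, and each of them comes with an
exponent~$\beta$.

\smallskip\noindent$\rhd$ The \emph{Fokker-Planck} operator
$\sL_1f=\nabla_v\cdot\big(F\,\nabla_v(f/F)\big)$, for which $\beta=2$.

\smallskip\noindent$\rhd$ The \emph{scattering} operator
$\sL_2f=\int\mathrm b(v,v')\,(f'F-fF')\dd v'$. Here the collision frequency
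\[
\nu(v):=\int\mathrm b(v,v')\,F'\dd v'=\int\mathrm b(v',v)\,F'\dd v'
\]
is locally bounded and equivalent to $|v|^{-\beta}$ at infinity, the second equality
being the conservation of mass. For some $Z>0$ and all $\ell\in(0,\gamma+\beta)$, the
kernel satisfies
\begin{equation}\label{eq:b}
\mathrm b(v,v')\ge Z^{-1}\jp v^{-\beta}\jp{v'}^{-\beta}\,,\qquad
\sup_{v\in\R^d}\,\jp v^\beta\int\mathrm b(v',v)\,\jp{v'}^\ell F'\dd v'<\infty\,.
\end{equation}
In particular $\nu$ is bounded above and below by positive multiples of
$\jp v^{-\beta}$.

\smallskip\noindent$\rhd$ The \emph{fractional Fokker-Planck} operator
$\sL_3f=\Delta_v^{\sigma/2}f+\nabla_v\cdot(E\,f)$, for which $\beta=\sigma-\gamma$.
Here $\sigma\in(0,2)$, $\Delta^{\sigma/2}=-(-\Delta)^{\sigma/2}$, and $E$ is the
radial vector field such that $\sL_3F=0$.

\smallskip
\emph{Assumption}~(H) means that $\sL$ is one of these operators and that
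$\gamma>\max\{0,-\beta\}$. A Hilbert-Schmidt bound on $\mathrm b$ is also assumed
in~\cite{BDL}, but we shall not need it. Define, for $t\ge2$,
\[
\alpha:=\begin{cases}\frac{\gamma+\beta}{1+\beta}&\text{if }\gamma<2+\beta\,,\\
2&\text{if }\gamma\ge2+\beta\,,\end{cases}
\qquad
\omega(t):=\begin{cases}t^{-d/\alpha}&\text{if }\gamma\ne2+\beta\,,\\
(t\log t)^{-d/2}&\text{if }\gamma=2+\beta\,.\end{cases}
\]
If $\gamma\le2+\beta$, then $2\,(1+\beta)\ge\gamma+\beta>0$. Thus in all cases
$0<\alpha\le2$ and $\alpha\,(1+\beta)\le\gamma+\beta$.

\begin{theorem}\label{th:main}
Let $d\ge1$ and $k\in[0,\gamma)$, and assume~{\rm(H)}. Let $p=k/\beta$ if $\beta>0$,
and let $p\ge0$ be arbitrary if $\beta\le0$. There is a constant $C$ such that, for
any $\fin\in\rL^1\cap\rL^2_k$, the solution of~\eqref{eq:main} satisfies
\begin{equation}\label{eq:decay}
\forall\,t\ge2\,,\qquad\|f(t)\|_{\rL^2_0}^2\le
C\,\Big(\omega(t)\,\|\fin\|_{\rL^1}^2+t^{-p}\,\|\fin\|_{\rL^2_k}^2\Big)\,.
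\end{equation}
\end{theorem}

Let $k/\beta_+$ stand for $k/\beta$ if $\beta>0$ and for $+\infty$ otherwise. We
choose $p>d/\alpha$ when $\beta\le0$, and use for $t\le2$ that $\|f(t)\|_{\rL^2_0}$
is nonincreasing. This gives the estimates in the form used in~\cite{BDL}.

\begin{corollary}\label{cor:main}
Under the assumptions of Theorem~\ref{th:main},
\[
\forall\,t\ge0\,,\qquad\|f(t)\|_{\rL^2_0}^2\le\frac C{(1+t)^\tau}\,\tnorm\fin_k^2
\qquad\text{with}\qquad\tau=\min\Big\{\frac d\alpha\,,\frac k{\beta_+}\Big\}\,.
\]
If moreover $\gamma=2+\beta$ and $k/\beta_+>d/2$, then
\begin{equation}\label{eq:log}
\forall\,t\ge2\,,\qquad\|f(t)\|_{\rL^2_0}^2\le\frac C{(t\log t)^{d/2}}\,\tnorm\fin_k^2\,.
\end{equation}
\end{corollary}

Corollary~\ref{cor:main} contains all assertions of~\cite[Theorems~1 and~2]{BDL},
with one exception. There,~\eqref{eq:log} is also stated for $\beta>0$ and
$0<k/\beta\le d/2$. The inequality between $k/\beta$ and $d/2$ seems to have been
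reversed, because in that range~\eqref{eq:log} is false, as the next result shows.

\begin{proposition}\label{prop:sharp}
Assume~{\rm(H)} with $\sL=\sL_2$ and $\beta>0$, and let $k\in[0,\gamma)$. There is a
constant $c>0$ such that, for any $t\ge2$, some $\fin\ne0$ in $\rL^1\cap\rL^2_k$
satisfies $\|f(t)\|_{\rL^2_0}^2\ge c\,t^{-k/\beta}\,\tnorm\fin_k^2$.
\end{proposition}

On the other hand, our exponent $\tau$ is strictly larger than that of~\cite{BDL} if
$d=1$, $1<\gamma<\beta$ and $\gamma/\alpha<k<\gamma$: see Section~\ref{Sec:d1}.

\medskip
The method is suggested by a formal computation for the kernel
$\mathrm b=Z^{-1}\jp v^{-\beta}\jp{v'}^{-\beta}$ with $Z=\int\jp v^{-\beta}F\dd v$.
In this case $\nu=\jp v^{-\beta}$, and a Fourier mode $g$ of $f$ solves
\[
\partial_tg+(\nu+i\,v\cdot\xi)\,g=\varrho\,\nu\,F\,,\qquad
\varrho=Z^{-1}\int\nu\,g\dd v\,.
\]
Multiplying by $\psi_0=\nu/(\nu+i\,v\cdot\xi)$ and integrating, we find
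\[
\dt\int\psi_0\,g\dd v=-\,\varrho\int\frac{\nu\,(v\cdot\xi)^2}{\nu^2+(v\cdot\xi)^2}\,F\dd v\,.
\]
The last integral is of order $|\xi|^\alpha$ for small $\xi$, with a logarithmic
factor if $\gamma=2+\beta$. Near local equilibrium, $\int\psi_0\,g\dd v$ is close to
$\varrho$, so this moment is damped at the macroscopic rate. We shall see that the
same is true for all three operators once $\psi_0$ is replaced by a variant $\psi$
with a radial denominator. The errors are controlled by the dissipation, so we can
simply add $|\int\psi\,g\dd v|^2$ to the energy.

In~\cite{BDL}, the derivative of the corrector splits into seven terms, which require
the asymptotics of a family of coefficients. The range $\gamma\le\beta$ calls for a
time dependent functional and a barrier argument, and the critical case for a separate
Nash inequality. Weighted norms are propagated by an $\rL^1$--$\rL^\infty$
interpolation and a splitting of the semigroup. None of these steps is needed here.
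All errors are measured by a single coefficient $\lambda(\xi)$, for which a lower
bound suffices. Weighted norms are only estimated on average in time, after a
truncation of the initial datum. The proof ends with a linear differential inequality.
No result of~\cite{BDL} is used.

\medskip
We end this introduction with the origin of the ideas and with related work.
Fractional diffusion limits of scattering models were established in~\cite{JKO,MMM}.
The function $\psi_0$ is the Fourier form of the test function in Mellet's
\emph{moments method}~\cite{Mellet}, and $\psi$ can be viewed as an explicit
substitute for the \emph{fluid mode} constructed by Bouin and Mouhot~\cite{BM}.

Our functional belongs to the \emph{$\rL^2$-hypocoercivity} method of~\cite{DMS},
applied mode by mode as in~\cite{BDMMS}, since the square of the moment contains the
usual product of a density and a flux. The closest work is~\cite{BDL}. The radial
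denominator comes from that paper, and the imaginary part of $\psi$ is essentially the
multiplier that defines its flux. What changes is that the density is cut off at the
same velocity scale as the flux, and that the two are combined into one complex
moment. The Lyapunov function of Section~\ref{Sec:weights} and the comparison of
kernels in Section~\ref{Sec:micro} also follow~\cite{BDL}. Integrating a Lyapunov
inequality in time is classical for Markov processes~\cite{MT}. The last step combines
Schonbek's \emph{Fourier splitting}~\cite{Schonbek} with the \emph{time-velocity
splitting} used for soft potentials~\cite{SG,Strain}.

Other approaches are available when $\beta=0$. An $\mathrm H^1$ method on the torus is
given in~\cite{AHHT}. Herda, Pegon and Tristani~\cite{HPT} work in physical variables,
which allows for boundaries and for coefficients depending on $x$. Ca\~nizo, Mischler
and Tassi~\cite{CMT} obtain self-similar asymptotics for operators whose semigroup has
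an explicit representation. We know of no earlier proof, other than that
of~\cite{BDL}, for the whole class~(H).

\section{Structure of the proof}\label{Sec:outline}

The constants implied by $\lesssim$, $\gtrsim$, $\simeq$ and $O(\cdot)$, as well as
the positive constants $c$ and $C$, depend only on $d$, $\gamma$, $\sL$, $k$ and $p$.
For functions of $v$ we write $\|g\|_k^2=\int|g|^2\jp v^k\dd\mu$ and $\|g\|=\|g\|_0$.
The centred ball of radius $R$ is $B_R$.

\subsection{Fourier modes and dissipation}

Let $\widehat f$ be the unitary Fourier transform of $f$ in $x$. For a given
$\xi\ne0$, the function $g(t,v)=\widehat f(t,\xi,v)$ solves
\begin{equation}\label{eq:mode}
\partial_tg+i\,v\cdot\xi\,g=\sL g\,.
\end{equation}
The transposes of the collision operators with respect to $\mathrm dv$ are
\[
\sL_1^\dagger\phi=\Delta\phi-(d+\gamma)\,\frac{v\cdot\nabla\phi}{\jp v^2}\,,\qquad
\sL_2^\dagger\phi=\int\mathrm b(v',v)\,(\phi'-\phi)\,F'\dd v'\,,\qquad
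\sL_3^\dagger\phi=\Delta^{\sigma/2}\phi-E\cdot\nabla\phi\,.
\]
Set $h=g/F$. The two nonlocal operators can be written as
\begin{align*}
\sL_2g&=\int K\,(h'-h)\dd v'&&\text{with}\quad K=\mathrm b(v,v')\,F\,F'\,,\\
\sL_3g&=\pv\!\int K\,(h'-h)\dd v'+F\,E\cdot\nabla h
&&\text{with}\quad K=\frac{c_{d,\sigma}\,F'}{|v-v'|^{d+\sigma}}\,,
\end{align*}
where $c_{d,\sigma}>0$ is the constant in the singular integral defining
$\Delta^{\sigma/2}$. The second formula is obtained by subtracting $h\,\sL_3F=0$. The
\emph{dissipation} is $\sD[g]:=\int\Gamma[g]\dd v$, where
\[
\Gamma[g]:=|\nabla h|^2F\quad\text{for }\sL_1\,,\qquad
\Gamma[g]:=\frac12\int K\,|h'-h|^2\dd v'\quad\text{for }\sL_2\text{ and }\sL_3\,.
\]
By the chain rule and the identity
$2\re\big(\bar h\,(h'-h)\big)=|h'|^2-|h|^2-|h'-h|^2$, the function $u=|g|^2/F$ solves
\begin{equation}\label{eq:u}
\partial_tu=\sL u-2\,\Gamma[g]\,.
\end{equation}
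The transport term has dropped out. An integration in $v$ gives
\begin{equation}\label{eq:energy}
\dt\|g\|^2=-\,2\,\sD[g]\,.
\end{equation}

We decompose $g$ by means of a local average:
\[
g=r\,F+\tilde g\,,\qquad r:=\frac1{|B_1|}\int_{B_1}h\dd v\,.
\]
Clearly $|r|\lesssim\int|g|\dd v\le\|g\|$. The $\rL^1$ norm of $f$ is nonincreasing,
and $\|F\|_k$ is finite for $k<\gamma$, so that
\begin{equation}\label{eq:r}
|r|\lesssim\|\fin\|_{\rL^1}\qquad\text{and}\qquad
\|\tilde g\|_k\lesssim\|g\|_k\quad\text{if}\quad0\le k<\gamma\,.
\end{equation}

\begin{remark}\label{rem:solutions}
As in~\cite{BDL}, we take the linear Cauchy theory for granted: $f$ is the weak
solution with finite dissipation given by the semigroup of~\eqref{eq:main}, which
preserves positivity and contracts $\rL^1$ and $\rL^2_0$. Our computations are valid
for such solutions. Indeed, for almost every $\xi$, $\|g\|$ is bounded and $\sD[g]$ is
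integrable in time, so $\|g\|_{-\beta}^2$ is locally integrable in time by
Proposition~\ref{prop:micro} below. Equation~\eqref{eq:u} holds in the sense of
distributions by the usual regularization, with Friedrichs' commutator lemma for the
smooth drift~$E$. We only use smooth test functions $\phi$ such that
$\jp v^j\,\nabla^j\phi$ is bounded for $j\le2$ and, in~\eqref{eq:mode}, such that
$\jp v^\beta(v\cdot\xi)\,\phi$ is bounded too. They are admissible by dominated
convergence: if $\chi$ is a smooth cut-off, then
$\sL^\dagger\big(\chi(\cdot/n)\,\phi\big)$ converges pointwise to $\sL^\dagger\phi$
and is bounded by a fixed multiple of $\jp v^{-\beta}$ (see Appendix~\ref{Sec:app} for
$\sL_3$).
\end{remark}

\subsection{The entropy functional and the key estimates}

Let
\[
\eta:=\frac\xi{\jp\xi}\,,\qquad s(v):=|\eta|\,\jp v^{1+\beta}\,,\qquad
\psi(v):=\frac{1-i\,(v\cdot\eta)\,\jp v^\beta}{1+s^2}\,.
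\]
The \emph{moment}, the \emph{entropy functional} and the \emph{macroscopic rate} are
\[
q:=\int\psi\,g\dd v\,,\qquad
\sH_\xi:=\|g\|^2+\frac\delta{\jp\xi}\,|q|^2\,,\qquad
\lambda(\xi):=\int\frac{s^2}{1+s^2}\,\jp v^{-\beta}F\dd v\,.
\]
The last integral is finite because $\gamma+\beta>0$. From now on, (H) is always
assumed. The proof rests on four estimates.

\medskip\noindent$\rhd$ \emph{One unit of time costs a weight $\jp v^\beta$}
(Section~\ref{Sec:weights}).

\begin{proposition}\label{prop:weights}
If $\beta>0$ and $k\in[0,\gamma)$, then for any $T>0$,
\[
\int_0^T\|f(t)\|_{\rL^2_k}^2\dd t\lesssim
\|\fin\|_{\rL^2_{k+\beta}}^2+T\,\|\fin\|_{\rL^2_0}^2\,.
\]
\end{proposition}

\noindent$\rhd$ \emph{The dissipation controls $\tilde g$} (Section~\ref{Sec:micro}).

\begin{proposition}\label{prop:micro}
For any $g\in\rL^2(\mathrm d\mu)$, we have $\|\tilde g\|_{-\beta}^2\lesssim\sD[g]$.
\end{proposition}

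\noindent$\rhd$ \emph{The rate $\lambda$ is small only on a small set}
(Section~\ref{Sec:psi}).

\begin{lemma}\label{lem:lambda}
We have $\lambda(\xi)\gtrsim|\eta|^\alpha$. Moreover, there is an $\eps_0\in(0,1/2]$
such that
\[
\forall\,\eps\in(0,\eps_0]\,,\qquad
\big|\{\xi\in\R^d:\lambda(\xi)<\eps\}\big|\lesssim\omega(1/\eps)\,.
\]
\end{lemma}

\noindent$\rhd$ \emph{The entropy production controls both $\tilde g$ and $r$}
(Section~\ref{Sec:macro}).

\begin{proposition}\label{prop:hypo}
There is a $\delta\in(0,1]$, independent of $\xi$, such that any solution
of~\eqref{eq:mode} satisfies
\[
\|g\|^2\le\sH_\xi\le2\,\|g\|^2\qquad\text{and}\qquad
-\dt\sH_\xi\gtrsim\|\tilde g\|_{-\beta}^2+\lambda(\xi)\,|r|^2\,.
\]
\end{proposition}

\subsection{Proof of Theorem~\ref{th:main}}

We fix $T\ge2$ and prove~\eqref{eq:decay} at $t=T$. If $\beta\le0$, it is enough to
consider $k=0$.

\step{Step 1: truncation of the initial datum.}
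We claim that we may assume
\begin{equation}\label{eq:average}
\int_0^T\|f(t)\|_{\rL^2_k}^2\dd t\lesssim T\,\|\fin\|_{\rL^2_k}^2\,.
\end{equation}
If $\beta\le0$ and $k=0$, this follows from~\eqref{eq:energy}. If $\beta>0$, we write
$\fin$ as the sum of its restrictions to $\{\jp v^\beta>T\}$ and to
$\{\jp v^\beta\le T\}$. The squared $\rL^2_0$ norm of the first part is at most
$T^{-p}\,\|\fin\|_{\rL^2_k}^2$, and this norm does not increase along the evolution.
By linearity, we may therefore replace $\fin$ by the second part. Then
$\|\fin\|_{\rL^2_{k+\beta}}^2\le T\,\|\fin\|_{\rL^2_k}^2$, and~\eqref{eq:average}
follows from Proposition~\ref{prop:weights}.

\step{Step 2: splitting in velocity and in frequency.}
Let $\eps\in(0,\eps_0]$. By distinguishing whether $\jp v^\beta\le1/\eps$ or not, we
see that $1\le\eps^{-1}\jp v^{-\beta}+\eps^p\,\jp v^k$. Together with~\eqref{eq:r} and
Lemma~\ref{lem:lambda}, this gives
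\[
\|\tilde g\|^2\lesssim\frac1\eps\,\|\tilde g\|_{-\beta}^2+\eps^p\,\|g\|_k^2\,,\qquad
\int|r|^2\dd\xi\lesssim\frac1\eps\int\lambda\,|r|^2\dd\xi
+\omega(1/\eps)\,\|\fin\|_{\rL^1}^2\,.
\]
Let $\sH=\int\sH_\xi\dd\xi$, so that $\sH\simeq\|f\|_{\rL^2_0}^2$. Since
$\sH_\xi\le4\,\|\tilde g\|^2+4\,|r|^2$, Proposition~\ref{prop:hypo} shows that, for
some $c_0>0$ independent of $\eps$,
\begin{equation}\label{eq:ode}
\frac{\mathrm d\sH}{\mathrm dt}+c_0\,\eps\,\sH\lesssim
\eps\,\Big(\omega(1/\eps)\,\|\fin\|_{\rL^1}^2+\eps^p\,\|f(t)\|_{\rL^2_k}^2\Big)\,.
\end{equation}

\step{Step 3: integration in time.}
Let $A=1+p+d+d/\alpha$ and $t_0=\max\{2,A/(c_0\,\eps_0)\}$. If $T\le t_0$,
then~\eqref{eq:decay} follows from~\eqref{eq:energy}. Otherwise, for $t\in[t_0,T]$, we
apply~\eqref{eq:ode} with $\eps=A/(c_0\,t)$. As $\omega(1/\eps)\simeq\omega(t)$, we get
\[
\dt\big(t^A\,\sH\big)\lesssim
t^{A-1}\,\omega(t)\,\|\fin\|_{\rL^1}^2+t^{A-1-p}\,\|f(t)\|_{\rL^2_k}^2\,.
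\]
Both $t^{A-1}\,\omega(t)$ and $t^{A-1-p}$ are increasing on $[2,\infty)$, so we can
bound them by their values at $T$. Integrating from $t_0$ to $T$, and using
$\sH(t_0)\le\sH(0)$ and~\eqref{eq:average}, we obtain
\[
\sH(T)\lesssim T^{-A}\,\|\fin\|_{\rL^2_0}^2+\omega(T)\,\|\fin\|_{\rL^1}^2
+T^{-p}\,\|\fin\|_{\rL^2_k}^2\,.
\]
Since $A\ge p$, this is~\eqref{eq:decay}.\qed

\section{A time averaged estimate in weighted spaces}\label{Sec:weights}

\begin{proof}[Proof of Proposition~\ref{prop:weights}]
Let $\ell=k+\beta\in(0,\gamma+\beta)$ and $w=\jp v^\ell$. We first check the
\emph{Lyapunov inequality}
\begin{equation}\label{eq:Lyapunov}
\sL^\dagger w\le C-c\,\jp v^k\,.
\end{equation}
\case{Case $\sL=\sL_1$.} Here $\ell=k+2$ and
$\sL_1^\dagger w=\ell\,(d+\gamma-k)\,\jp v^{k-2}-\ell\,(\gamma-k)\,\jp v^k$, with
$k<\gamma$.
\case{Case $\sL=\sL_2$.} By~\eqref{eq:b}, we have
$\sL_2^\dagger w\le C\,\jp v^{-\beta}-\nu\,w$, with $\beta>0$ and
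$\nu\,w\simeq\jp v^k$.
\case{Case $\sL=\sL_3$.} Since $\ell<\sigma$, the function $\Delta^{\sigma/2}w$ is
bounded by Lemma~\ref{lem:frac}. By Lemma~\ref{lem:E},
$E\cdot\nabla w=\ell\,\jp v^{\ell-2}\,E\cdot v$ is nonnegative, and it is
$\gtrsim\jp v^k$ for $|v|\ge2$.

\smallskip
It remains to test~\eqref{eq:u} with $w$, which we do through a truncation. Let
$\theta$ be smooth, concave and nondecreasing on $\R_+$, with $\theta(y)=y$ for
$y\le1$ and $\theta$ constant for $y\ge2$. Set $w_n=n\,\theta(w/n)$ and let
$\theta_n\in[0,1]$ be the derivative of $\theta$ at $w/n$. By concavity,
$\sL^\dagger w_n\le\theta_n\,\sL^\dagger w\le C-c\,\theta_n\,\jp v^k$ for each of the
three operators. Since $u$ and $\Gamma[g]$ are nonnegative, \eqref{eq:u}
and~\eqref{eq:energy} give
\[
c\int_0^T\!\!\int\theta_n\,\jp v^k\,u\dd v\dd t\le
\|g(0)\|_{k+\beta}^2+C\,T\,\|g(0)\|^2\,.
\]
We let $n\to\infty$, so that $\theta_n$ increases to $1$, and integrate in $\xi$.
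\end{proof}

\section{Weighted Poincar\'e inequalities}\label{Sec:micro}

Proposition~\ref{prop:micro} states that
$\int|h-r|^2\,\jp v^{-\beta}F\dd v\lesssim\sD[g]$.

\subsection{The nonlocal operators}

If $|v'|\le1$, then $K(v,v')\gtrsim\jp v^{-\beta}F(v)$. For $\sL_2$, this follows
from~\eqref{eq:b}. For $\sL_3$, it follows from $|v-v'|\le2\,\jp v$ and
$\sigma=\gamma+\beta$. Hence, by Jensen's inequality,
\[
\sD[g]\gtrsim\int\Big(\int_{B_1}|h-h'|^2\dd v'\Big)\,\jp v^{-\beta}F\dd v
\ge|B_1|\int|h-r|^2\,\jp v^{-\beta}F\dd v\,.
\]

\subsection{The Fokker-Planck operator}

This case is a known Hardy-Poincar\'e inequality~\cite{BBDGV}. We include a proof in
the spirit of~\cite{BBCG}. With $N=d+\gamma+2$, we have
\[
-\nabla\cdot\big(v\,\jp v^{-2}F\big)=\big(\gamma+2-N\,\jp v^{-2}\big)\,\jp v^{-2}F\,.
\]
Multiplying by $|h-r|^2$ and integrating by parts, we get
\begin{align*}
\int|h-r|^2\,\big(\gamma+2-N\,\jp v^{-2}\big)\,\jp v^{-2}F\dd v
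&\le2\int|h-r|\,|\nabla h|\,\jp v^{-1}F\dd v\\
&\le\int|h-r|^2\,\jp v^{-2}F\dd v+\sD[g]\,.
\end{align*}
Let $R=\sqrt{N/\gamma}>1$. Since $N\,\jp v^{-2}\le\gamma$ outside $B_R$, it follows
that
\[
\int|h-r|^2\,\jp v^{-2}F\dd v\le\sD[g]+N\int_{B_R}|h-r|^2\,F\dd v\,.
\]
The last integral is $\lesssim\sD[g]$ by the Poincar\'e inequality on $B_R$. This
completes the proof of Proposition~\ref{prop:micro}.\qed

\section{Hypocoercivity estimates}\label{Sec:hypo}

In this section we write $\sD=\sD[g]$ and $S=s/\sqrt{1+s^2}$, so that
$\lambda=\int S^2\,\jp v^{-\beta}F\dd v$. By the Cauchy-Schwarz inequality and
Proposition~\ref{prop:micro}, any function $\phi$ satisfies
\begin{equation}\label{eq:CS}
\Big|\int\phi\,\tilde g\dd v\Big|^2\lesssim\sD\int|\phi|^2\,\jp v^\beta F\dd v\,.
\end{equation}
In particular, the left-hand side is $\lesssim\lambda\,\sD$ whenever
$|\phi|\lesssim\jp v^{-\beta}S$.

\subsection{Estimates on \texorpdfstring{$\psi$ and $\lambda$}{psi and lambda}}
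\label{Sec:psi}

The function $z=(v\cdot\eta)\,\jp v^\beta$ satisfies $|z|\le s$, and
$\psi=(1-i\,z)/(1+s^2)$. Therefore
\begin{equation}\label{eq:psi0}
|\psi|^2\le\frac1{1+s^2}\,,\qquad|1-\psi|\le S\,,\qquad
|(v\cdot\eta)\,\psi|\le\jp v^{-\beta}S\,.
\end{equation}
For $j=1$, $2$, we have $\jp v^j\,|\nabla^jz|\lesssim s$ and
$\jp v^j\,|\nabla^j(1+s^2)^{-1}|\lesssim s^2\,(1+s^2)^{-2}$. By Leibniz' rule,
\begin{equation}\label{eq:psi2}
\jp v\,|\nabla\psi|+\jp v^2\,|\nabla^2\psi|\lesssim S\,.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:lambda}]
Let $R=1$ if $\gamma>2+\beta$, and $R=|\eta|^{-1/(1+\beta)}>1$ otherwise. Since
$s\lesssim1$ on $B_R$,
\[
\lambda\gtrsim|\eta|^2\int_{B_R}\jp v^{2+\beta-\gamma-d}\dd v\gtrsim
\begin{cases}
|\eta|^2&\text{if }\gamma>2+\beta\,,\\
|\eta|^2\,\big(1+\log(1/|\eta|)\big)&\text{if }\gamma=2+\beta\,,\\
|\eta|^2\,R^{2+\beta-\gamma}=|\eta|^\alpha&\text{if }\gamma<2+\beta\,.
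\end{cases}
\]
If $\lambda(\xi)<\eps$ and $\eps$ is small enough, we deduce that $|\eta|\le1/2$ and
$|\xi|\simeq|\eta|\lesssim\eps^{1/\alpha}$. If $\gamma=2+\beta$, this implies
$\log(1/|\eta|)\gtrsim\log(1/\eps)$, and then $|\xi|^2\lesssim\eps/\log(1/\eps)$. In
all cases $\xi$ belongs to a fixed ball of volume $O\big(\omega(1/\eps)\big)$.
\end{proof}

\subsection{The collision term}

\begin{lemma}\label{lem:collision}
We have $\big|\int g\,\sL^\dagger\psi\dd v\big|^2\lesssim\lambda\,\sD$.
\end{lemma}

\begin{proof}
Since $\sL F=0$, the integral is unchanged if $g$ is replaced by $\tilde g$.

\case{Case $\sL=\sL_1$.} By~\eqref{eq:psi2}, we have
$|\sL_1^\dagger\psi|\lesssim\jp v^{-2}S$, and~\eqref{eq:CS} applies.

\case{Case $\sL=\sL_2$.} We use $\sL_2^\dagger1=0$, $\int K\dd v'=\nu\,F$, the
Cauchy-Schwarz inequality and~\eqref{eq:psi0}:
\[
\Big|\int g\,\sL_2^\dagger\psi\dd v\Big|^2
=\Big|\iint K\,(\psi-1)\,(h'-h)\dd v\dd v'\Big|^2
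\le2\,\sD\int|1-\psi|^2\,\nu\,F\dd v\lesssim\lambda\,\sD\,.
\]

\case{Case $\sL=\sL_3$.} Lemma~\ref{lem:E} and~\eqref{eq:psi2} give
$|E\cdot\nabla\psi|\lesssim\jp v^{-\beta}S$, so~\eqref{eq:CS} applies to the drift
term. For the other term, the inequalities $\alpha\le2$ and
$\alpha\,(1+\beta)\le\sigma$ give
\[
S\le s^{\alpha/2}\le|\eta|^{\alpha/2}\,\jp v^{\sigma/2}\,.
\]
By~\eqref{eq:psi0} and~\eqref{eq:psi2}, we can apply Lemma~\ref{lem:frac} with
$a=\sigma/2$ to $|\eta|^{-\alpha/2}\,(1-\psi)$. Hence
\[
|\Delta^{\sigma/2}\psi|^2\,\jp v^\beta\lesssim|\eta|^\alpha\,\jp v^{\beta-\sigma}
\le|\eta|^\alpha\lesssim\lambda\,,
\]
and we conclude with~\eqref{eq:CS} and $\int F\dd v=1$.
\end{proof}

\subsection{Damping of the moment}\label{Sec:macro}

\begin{proof}[Proof of Proposition~\ref{prop:hypo}]
Since $|\psi|\le1$, we have $|q|\le\|g\|$, which proves the bounds on $\sH_\xi$.

\step{Step 1: the derivative of $q$.}
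We test~\eqref{eq:mode} with $\psi$ and use $\xi=\jp\xi\,\eta$ and $g=r\,F+\tilde g$:
\[
\frac1{\jp\xi}\,\frac{\mathrm dq}{\mathrm dt}=-\,\kappa\,r
-i\int(v\cdot\eta)\,\psi\,\tilde g\dd v+\frac1{\jp\xi}\int g\,\sL^\dagger\psi\dd v\,.
\]
By radial symmetry, the coefficient of $r$ is given by
\[
\kappa:=i\int(v\cdot\eta)\,\psi\,F\dd v
=\frac1d\int\frac{|v|^2}{\jp v^2}\,S^2\,\jp v^{-\beta}F\dd v\,.
\]
As $S\simeq|\eta|$ on $B_1$ and $|v|\simeq\jp v$ outside $B_1$, we have
$\kappa\simeq\lambda$. By~\eqref{eq:CS},~\eqref{eq:psi0} and
Lemma~\ref{lem:collision},
\begin{equation}\label{eq:dq}
\frac1{\jp\xi}\,\frac{\mathrm dq}{\mathrm dt}
=-\,\kappa\,r+O\big(\sqrt{\lambda\,\sD}\,\big)\,.
\end{equation}

\step{Step 2: comparison of $q$ and $r$.}
We have $q=m\,r+\int\psi\,\tilde g\dd v$, where
$m=\int(1+s^2)^{-1}F\dd v\simeq1$ because $s\lesssim1$ on $B_1$. We claim that
\begin{equation}\label{eq:product}
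\lambda\int\frac{\jp v^\beta}{1+s^2}\,F\dd v\lesssim1\,.
\end{equation}
If $\beta\le0$, both factors are bounded. If $\beta>0$, let
$\vartheta=\beta/(1+\beta)\in(0,1)$, so that $s^\vartheta=|\eta|^\vartheta\jp v^\beta$.
From $s^2/(1+s^2)\le s^\vartheta$ and $1/(1+s^2)\le s^{-\vartheta}$, we see that the
two factors are at most $|\eta|^\vartheta$ and $|\eta|^{-\vartheta}$ respectively.
This proves~\eqref{eq:product}. With~\eqref{eq:CS} and~\eqref{eq:psi0}, it follows
that
\begin{equation}\label{eq:q}
q=m\,r+O\big(\sqrt{\sD/\lambda}\,\big)\,.
\end{equation}

\step{Step 3: conclusion.}
We multiply~\eqref{eq:dq} by the conjugate of~\eqref{eq:q} and take the real part. By
Young's inequality,
\[
\frac1{\jp\xi}\,\dt|q|^2
=-\,2\,m\,\kappa\,|r|^2+O\big(\sqrt{\lambda\,\sD}\;|r|+\sD\big)
\le-\,c\,\lambda\,|r|^2+C\,\sD\,.
\]
With $\delta=\min\{1,1/C\}$, the energy identity~\eqref{eq:energy} gives
$-\dt\sH_\xi\ge\sD+c\,\delta\,\lambda\,|r|^2$. Proposition~\ref{prop:micro} completes
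the proof.
\end{proof}

\section{Sharpness and comparison of the rates}\label{Sec:sharp}

\subsection{The critical case}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Given $t\ge2$, let $\fin(x,v)=F(v)$ if $|x|<1$ and $t<\jp v^\beta<2\,t$, and
$\fin=0$ elsewhere. Then $M:=\|\fin\|_{\rL^1}=\|\fin\|_{\rL^2_0}^2$ belongs to
$(0,|B_1|]$, and
\[
\tnorm\fin_k^2\le M^2+(2\,t)^{k/\beta}M\lesssim t^{k/\beta}M\,.
\]
The solution is nonnegative, so dropping the gain term in Duhamel's formula gives
\[
f(t,x,v)\ge e^{-\nu(v)\,t}\,\fin(x-t\,v,v)\,.
\]
Since $\nu(v)\,t\lesssim1$ on the support of $\fin$, we obtain
$\|f(t)\|_{\rL^2_0}^2\gtrsim M$.
\end{proof}

For any $\beta>0$ and $\gamma=2+\beta$, the kernel
$\mathrm b=Z^{-1}\jp v^{-\beta}\jp{v'}^{-\beta}$ of Section~\ref{Sec:intro} satisfies
all the assumptions of~\cite{BDL}. Hence~\eqref{eq:log} cannot hold under~(H) when
$k/\beta\le d/2$, in any dimension. In that range, the rate $t^{-k/\beta}$ of
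Corollary~\ref{cor:main} is optimal for scattering operators.

\subsection{The one-dimensional case}\label{Sec:d1}

If $d=1$, $1<\gamma<\beta$ and $\gamma/\alpha<k<\gamma$, the exponents obtained
in~\cite[Theorem~2]{BDL} are those less than
\[
\tau_\star=\frac{k+\gamma}{\alpha\,(k+\beta)+\beta-\gamma}\,.
\]
We have $\tau_\star<1/\alpha$ because $\gamma<\beta$, and $\tau_\star<k/\beta$ because
\[
k\,\big(\alpha\,(k+\beta)+\beta-\gamma\big)-\beta\,(k+\gamma)
=(k+\beta)\,(\alpha\,k-\gamma)>0\,.
\]
Thus $\tau>\tau_\star$, and dimension one needs no separate statement.

\appendix
\section{The fractional Laplacian and the friction force}\label{Sec:app}

Here $\sigma\in(0,2)$ and $\beta=\sigma-\gamma$. The first lemma is standard. The
second one provides the bounds on $E$ that we need. They are obtained
in~\cite[Appendix~A]{BDL} from a convolution formula, and here from a balance of
fluxes.

\begin{lemma}\label{lem:frac}
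If $0\le a<\sigma$ and $\phi\in C^2(\R^d)$ satisfies
$|\phi|+\jp v^2\,|\nabla^2\phi|\lesssim\jp v^a$, then
$|\Delta^{\sigma/2}\phi|\lesssim\jp v^{a-\sigma}$, with a constant that also depends
on $a$. Moreover $|\Delta^{\sigma/2}F|\lesssim\jp v^{-d-\sigma}$.
\end{lemma}

\begin{proof}
We use the formula
\[
\Delta^{\sigma/2}\phi(v)=\frac{c_{d,\sigma}}2
\int\frac{\phi(v+y)+\phi(v-y)-2\,\phi(v)}{|y|^{d+\sigma}}\dd y\,.
\]
If $|y|\le\jp v/2$, then $\jp\cdot\simeq\jp v$ on the segment $[v-y,v+y]$, and the
numerator is $O(|y|^2\jp v^{a-2})$ by Taylor's formula. If $|y|>\jp v/2$, it is
$O(|y|^a)$. Each region contributes $O(\jp v^{a-\sigma})$. For $\phi=F$, the first
region contributes $O(\jp v^{-\sigma}F)$ in the same way. The second one contributes
$O(\jp v^{-d-\sigma}+\jp v^{-\sigma}F)$ because $F$ is integrable.
\end{proof}

\begin{lemma}\label{lem:E}
The field $E$ is smooth and satisfies $|E|\lesssim\jp v^{1-\beta}$ and
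$E\cdot v\ge0$ on $\R^d$. If $|v|\ge2$, then $E\cdot v\gtrsim\jp v^{2-\beta}$.
\end{lemma}

\begin{proof}
Integrating $\sL_3F=0$ over $B_R$, we find that, for $|v|=R$,
\begin{equation}\label{eq:flux}
E(v)\,F(v)=\frac{J(R)}{|\mathbb S^{d-1}|\,R^d}\,v\,,\qquad
J(R):=-\int_{B_R}\Delta^{\sigma/2}F\dd v\,.
\end{equation}
Equivalently, $E\,F=-\,v\int_0^1(\Delta^{\sigma/2}F)(y\,v)\,y^{d-1}\dd y$, so $E$ is
smooth. Since $\Delta^{\sigma/2}F$ has integral zero, Lemma~\ref{lem:frac} gives
$|J(R)|\lesssim\min\{R^d,R^{-\sigma}\}$. This is the upper bound on $|E|$.

In the singular integral, the pairs $(v,v')\in B_R\times B_R$ cancel by antisymmetry,
so that
\[
J(R)=c_{d,\sigma}\int_{|v|<R}\int_{|v'|>R}\frac{F-F'}{|v-v'|^{d+\sigma}}\dd v'\dd v\,.
\]
The integrand is nonnegative because $F$ is radially decreasing, and thus
$E\cdot v\ge0$. If $R\ge2$, we keep only the region $|v|<1$, where $F-F'\gtrsim1$ and
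$|v-v'|\le2\,|v'|$. This gives $J(R)\gtrsim R^{-\sigma}$, and the lower bound follows
from~\eqref{eq:flux}.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AHHT} N.~Ayi, M.~Herda, H.~Hivert and I.~Tristani, \emph{A note on
hypocoercivity for kinetic equations with heavy-tailed equilibrium}, C. R. Math.
Acad. Sci. Paris 358 (2020), 333--340.

\bibitem{BBCG} D.~Bakry, F.~Barthe, P.~Cattiaux and A.~Guillin, \emph{A simple proof
of the Poincar\'e inequality for a large class of probability measures including the
log-concave case}, Electron. Commun. Probab. 13 (2008), 60--66.

\bibitem{BBDGV} A.~Blanchet, M.~Bonforte, J.~Dolbeault, G.~Grillo and J.~L.~V\'azquez,
\emph{Asymptotics of the fast diffusion equation via entropy estimates}, Arch. Ration.
Mech. Anal. 191 (2009), 347--385.

\bibitem{BDL} E.~Bouin, J.~Dolbeault and L.~Lafleche, \emph{Fractional
hypocoercivity}, Comm. Math. Phys. 390 (2022), 1369--1411. Statements are quoted from
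arXiv:1911.11020.

\bibitem{BDMMS} E.~Bouin, J.~Dolbeault, S.~Mischler, C.~Mouhot and C.~Schmeiser,
\emph{Hypocoercivity without confinement}, Pure Appl. Anal. 2 (2020), 203--232.

\bibitem{BM} E.~Bouin and C.~Mouhot, \emph{Quantitative fluid approximation in
transport theory: a unified approach}, Probab. Math. Phys. 3 (2022), 491--542.

\bibitem{CMT} J.~A.~Ca\~nizo, S.~Mischler and N.~Tassi, \emph{Self-similarity and
diffusive limits for linear kinetic equations: a Wild sum approach}, arXiv:2605.24685.

\bibitem{DMS} J.~Dolbeault, C.~Mouhot and C.~Schmeiser, \emph{Hypocoercivity for
linear kinetic equations conserving mass}, Trans. Amer. Math. Soc. 367 (2015),
3807--3828.

\bibitem{HPT} M.~Herda, M.~Pegon and I.~Tristani, \emph{Fractional hypocoercivity in
bounded domains in the anomalous diffusion limit}, arXiv:2512.20222.

\bibitem{JKO} M.~Jara, T.~Komorowski and S.~Olla, \emph{Limit theorems for additive
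functionals of a Markov chain}, Ann. Appl. Probab. 19 (2009), 2270--2300.

\bibitem{Mellet} A.~Mellet, \emph{Fractional diffusion limit for collisional kinetic
equations: a moments method}, Indiana Univ. Math. J. 59 (2010), 1333--1360.

\bibitem{MMM} A.~Mellet, S.~Mischler and C.~Mouhot, \emph{Fractional diffusion limit
for collisional kinetic equations}, Arch. Ration. Mech. Anal. 199 (2011), 493--525.

\bibitem{MT} S.~P.~Meyn and R.~L.~Tweedie, \emph{Stability of Markovian processes III:
Foster-Lyapunov criteria for continuous-time processes}, Adv. in Appl. Probab. 25
(1993), 518--548.

\bibitem{Schonbek} M.~E.~Schonbek, \emph{$L^2$ decay for weak solutions of the
Navier-Stokes equations}, Arch. Ration. Mech. Anal. 88 (1985), 209--222.

\bibitem{Strain} R.~M.~Strain, \emph{Optimal time decay of the non cut-off Boltzmann
equation in the whole space}, Kinet. Relat. Models 5 (2012), 583--613.

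\bibitem{SG} R.~M.~Strain and Y.~Guo, \emph{Exponential decay for soft potentials near
Maxwellian}, Arch. Ration. Mech. Anal. 187 (2008), 287--339.

\end{thebibliography}

\end{document}
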